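\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Sample-optimal learning of halfspaces in Valiant's original model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Valiant's original model the learner sees only positive examples, may ask membership queries, and must output a hypothesis without false positives. We show that halfspaces in $\R^d$ are learnable in this model in polynomial time, under an arbitrary distribution, with $O((d+\log(1/\delta))/\eps)$ examples and $O(d\log^3(d)\log(1/\eps)+d\log(1/\delta))$ queries. The number of examples is optimal up to a constant factor, however many queries are allowed. At constant confidence the number of queries is optimal up to a factor $\log^3(d)$, however many examples are allowed. This solves one open problem of Hanneke, Mehrotra, Velegkas and Zampetakis, and a second one up to this logarithmic factor. The proof combines an exchange argument for determinants with three sample compression bounds.
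\end{abstract}

\section{Introduction}
The cost of learning a class depends on what the learner may observe and on which errors it may make. In the standard PAC model the learner observes examples of both labels and may err in both directions. The model proposed by Valiant \cite{Valiant} is different. The random examples are all positive, the learner may ask for the label of any point, and its hypothesis must not accept a single negative point. The usual questions arise: how many examples and queries are needed, can both numbers be small at once, and can the learner be efficient?

Without queries, learning with one-sided error is possible only for rather special classes \cite{Natarajan, Kivinen}. The model with queries was recently revisited by Hanneke, Mehrotra, Velegkas and Zampetakis \cite{HMVZ}. They show that halfspaces in $\R^d$, which are not learnable without queries, are learnable with $\mathrm{poly}(d)\,\widetilde O(1/\eps)$ examples and $\mathrm{poly}(d)\,\mathrm{polylog}(1/\eps)$ queries, and that $\Omega(d)$ examples or queries are necessary. They ask whether there is a polynomial-time learner (their Open Problem 3) and what the optimal sample and query complexities are (their Open Problem 4).

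The difficulty is generalization. The examples are known to be positive, so the queries are useful only if they certify \emph{unseen} points. Even a simplex has about $d^2$ parameters, while we can afford only $O(d)$ examples at constant accuracy. Moreover, the distances from the examples to the boundary may be of arbitrarily different orders of magnitude, so a bounded number of queries cannot estimate their ratios. Our hypothesis will depend on the whole sample. However, it will contain the intersection of three sets, each of which is determined by $O(d)$ examples once the target and the earlier steps are fixed. The learner does not know these sets, and we use them only in the analysis.

\subsection*{Main contributions of the paper}
\begin{itemize}
\item We give a polynomial-time learner that never has false positives and uses $O((d+\log(1/\delta))/\eps)$ examples together with $O(d\log^3(d)\log(1/\eps)+d\log(1/\delta))$ queries (Theorem \ref{main}). No assumption is made on the distribution or on the margin.
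\item We show that no finite number of queries reduces this number of examples by more than a constant factor (Proposition \ref{lowerex}).
\item We show that $\Omega(d\log(1/\eps))$ queries are always necessary, and that $\Omega(d\log(d/\eps))$ queries are necessary with polynomially many examples (Proposition \ref{lowerq}). A factor of at most $\log^3(d)$, and the dependence of the number of queries on $\delta$, remain open.
\end{itemize}

\section{Notation}
A \emph{halfspace} is a set $H=\{x\in\R^d:\langle w,x\rangle+w_0\ge0\}$, or the same set with a strict inequality. The learner receives i.i.d.\ examples from an unknown Borel distribution $P$ with $P(H)=1$. A \emph{query} at a point $x\in\R^d$ reveals whether $x\in H$.

\begin{definition}[Valiant's model \cite{Valiant, HMVZ}]
A randomized algorithm is an $(\eps,\delta)$-learner if, for all such $H$ and $P$, with probability at least $1-\delta$ it outputs a Borel set $h$ with $h\subseteq H$ and $P(h)\ge1-\eps$.
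\end{definition}

We write $f\lesssim g$ or $g\gtrsim f$ if $f\le cg$ for an absolute constant $c$. The symbol $\log$ denotes the binary logarithm, and in asymptotic bounds it stands for $\log(\max(\cdot,2))$. In the running time we count arithmetic operations, comparisons, draws of uniform random integers, integer parts, and evaluations of $\lfloor\log|z|\rfloor$ and of $2^k$ for integer $k$. If the examples are rational, our learner is also polynomial in their bit length in the Turing model.

Throughout the paper we use the parameters
\[
n=d+1,\quad m=4000n,\quad L=(4n)^2,\quad \xi=\frac1{32L},\quad \eta=\frac{\xi}{4n},\quad \Delta=\left\lceil\log\frac{2n}{\xi}\right\rceil .
\]
We identify $x\in\R^d$ with $(x,1)\in\R^n$. Until the last step of the proof of Theorem \ref{main} we assume that $H$ is open, so that $H=\{x:\mu(x)>0\}$ for a linear form $\mu$ on $\R^n$. A \emph{positive vector} is a nontrivial nonnegative combination of examples. Its last coordinate and its value of $\mu$ are both positive.

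\section{Comparisons and bases with small cancellation}
In this section we find a basis in which most examples are expressed without much cancellation. We first describe the only way in which queries are used.

Let $u,v$ be positive vectors. Put $y=u-v$ if their last coordinates differ, and $y=u-(1+\eta)v$ otherwise. Then $y_n\ne0$, and the query at $y/y_n$ certifies one of the inequalities $\mu(y)\ge0$ and $\mu(y)\le0$. In the first case we write $u\succ v$. Thus,
\begin{equation}\label{compare}
u\succ v\ \text{ implies }\ \mu(u)\ge\mu(v),\qquad u\not\succ v\ \text{ implies }\ \mu(u)\le(1+\eta)\mu(v).
\end{equation}

\begin{lemma}\label{heavy}
Given positive vectors $u_1,\dots,u_k$ with $k\le n$, at most $\lceil\log n\rceil$ queries suffice to find $i$ with $\mu(u_i)\ge\frac1{4n}\sum_j\mu(u_j)$.
\end{lemma}
\begin{proof}
Split the vectors into two groups of sizes $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$, with sums $u$ and $v$. Keep the first group if $u\succ v$ and the second otherwise, and repeat until one vector is left. By \eqref{compare} each step keeps at least a fraction $1/(2+\eta)$ of the total, and $(2+\eta)^{\lceil\log n\rceil}\le2n(1+\eta/2)^n\le4n$.
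\end{proof}

Let $B=(b_1,\dots,b_r)$ be linearly independent examples and put $\mu_j=\mu(b_j)$. For $x\in H$ in the span of $B$, write $x=\sum_ja_j(x)b_j$ and define its \emph{cancellation}
\[
\kappa_B(x)=\frac{\sum_j|a_j(x)|\mu_j}{\mu(x)}\ge1 .
\]
For all other $x$ put $\kappa_B(x)=\infty$. The potential in the next proof is the determinant, as in the construction of barycentric spanners \cite{AK}. Here we cannot evaluate it, and the number of exchanges must not depend on its initial value.

\begin{lemma}\label{basis}
Given examples $x_1,\dots,x_m$, one can find a basis $B$ of their span, consisting of examples, such that $\kappa_B(x_s)\le2L$ for at least $0.95m$ indices $s$. The procedure makes at most $2m\lceil\log n\rceil+41mZ$ queries, where $Z$ is the number of its trials. Given the past, each trial is the last one with probability at least $1/2$.
\end{lemma}
\begin{proof}
Let $r$ be the dimension of the span. The \emph{volume} of $r$ examples is the absolute value of the determinant, in this span, of the normalized vectors $x/\mu(x)$. To \emph{insert} $x$ into $B$, apply Lemma \ref{heavy} to the nonzero vectors $|a_j(x)|b_j$ and replace the selected $b_j$ by $x$. This multiplies $\vol(B)$ by
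\begin{equation}\label{gain}
\frac{|a_j(x)|\mu_j}{\mu(x)}\ge\frac{\kappa_B(x)}{4n}.
\end{equation}

\emph{Step 1.} Start from any basis $B_0$ of examples and insert $x_1,\dots,x_m$ in turn, obtaining $B_1,\dots,B_m$. Let $V_s$ be the largest volume of $r$ elements of $B_0\cup\{x_1,\dots,x_s\}$, and let $\kappa=\kappa_{B_{s-1}}(x_s)$. The normalized $x_s$ is a combination of the normalized elements of $B_{s-1}$, with coefficients of $\ell_1$-norm $\kappa$. By multilinearity of the determinant, $V_s\le\kappa V_{s-1}$. Together with \eqref{gain} this gives
\[
\frac{V_s}{\vol(B_s)}\le4n\frac{V_{s-1}}{\vol(B_{s-1})}.
\]
Since $V_0=\vol(B_0)$, we obtain $V_m\le(4n)^m\vol(B_m)$.

\emph{Step 2.} Continue from $B=B_m$. Call an example $x$ \emph{bad} if $\sum_j|a_j(x)|b_j\succ Lx$. This is tested by one query. A bad example has $\kappa_B(x)\ge L$, and any other example has $\kappa_B(x)\le2L$. By \eqref{gain}, inserting a bad example multiplies the volume by at least $4n$. By Step 1 this can happen at most $m$ times in total.

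In a \emph{trial} we draw $U$ uniformly from $\{0,\dots,40m-1\}$. Then, $U$ times, we test a uniformly random example and insert it if it is bad. Finally, we test all examples without inserting them, and stop if at most $m/20$ are bad.

Imagine that $40m$ random tests are made, and let $\varphi_s$ be the fraction of bad examples after $s$ of them. The expected number of insertions is $\sum_{s<40m}\mathbb E\varphi_s$, and it is at most $m$. Hence $\mathbb E\varphi_U\le1/40$, and by Markov's inequality we stop with probability at least $1/2$.
\end{proof}

\section{Locating the scales}
Fix the basis $B$ and put $t_{ij}=\log(\mu_i/\mu_j)$. If these numbers were known accurately, we could certify every point with small cancellation. They are unbounded, so we can only compare them with thresholds suggested by the data. The next lemma handles polynomially many thresholds with a nearly linear number of queries.

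\begin{lemma}\label{locate}
Given $N\ge1$ triples $(i,j,\theta)$ with $i\ne j$ and $\theta\in\mathbb Z$, one can certify for each of them one of the inequalities
\[
t_{ij}\ge\theta-\Delta\quad(\theta\text{ is \emph{low}}),\qquad t_{ij}\le\theta+\Delta\quad(\theta\text{ is \emph{high}}),
\]
using at most $n(1+\log N)\lceil\log n\rceil$ queries and time polynomial in $n$ and $N$.
\end{lemma}
\begin{proof}
Replacing $(i,j,\theta)$ by $(j,i,-\theta)$ only exchanges the two conclusions. While some triples are undecided, let $\tau\in\R^r$ minimize the sum of $|\tau_i-\tau_j-\theta|$ over them. This is a linear program whose constraint matrix has entries $0,\pm1$, so it is solvable in strongly polynomial time \cite{Tardos}. Apply Lemma \ref{heavy} to the vectors $2^{-\lfloor\tau_j\rfloor}b_j$, where $j$ runs over the indices occurring in undecided triples. The selected index $i$ satisfies, for all these $j$,
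\[
t_{ij}\ge\lfloor\tau_i\rfloor-\lfloor\tau_j\rfloor-\log(4n)\ge\tau_i-\tau_j-\Delta .
\]
Write the undecided triples containing $i$ in the form $(i,j,\theta)$. By optimality, $\tau_i$ is a median of the corresponding numbers $\tau_j+\theta$. Hence at least half of these triples satisfy $\tau_i-\tau_j\ge\theta$, and we declare them low. Since the number of undecided triples containing $i$ is at least halved, each index is selected at most $1+\log N$ times.
\end{proof}

For $i\ne j$ and $x$ in the span of $B$ with $a_i(x)a_j(x)\ne0$, define
\[
c_{ij}(x)=\lfloor\log|a_j(x)|\rfloor-\lfloor\log|a_i(x)|\rfloor,\qquad\omega_{ij}(x)=|t_{ij}-c_{ij}(x)| .
\]
In all other cases $c_{ij}(x)$ is undefined and $\omega_{ij}(x)=\infty$. Note that $\omega_{ij}=\omega_{ji}$ and
\begin{equation}\label{round}
\left|\log\frac{|a_i(x)|\mu_i}{|a_j(x)|\mu_j}-\bigl(t_{ij}-c_{ij}(x)\bigr)\right|<1 .
\end{equation}
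A sample $S$ defines a multigraph on $\{1,\dots,r\}$, with an edge $ij$ of weight $\omega_{ij}(x)$ for each $x\in S$ for which this weight is finite. The \emph{bottleneck distance} $\beta_{ij}(S)$ is the minimum, over paths from $i$ to $j$, of the largest weight on the path. It is infinite if there is no path. Put $\gamma_{ij}(S)=\max(\beta_{ij}(S),\Delta)$. The learner does not know these distances, but it can approximate $t_{ij}$ at their scale.

\begin{lemma}\label{anchors}
Given a sample $S$ of size $m$, one can compute with $O(n\log^3n)$ queries sets $\Lambda_{ij}$ of at most two integers such that $\dist(t_{ij},\Lambda_{ij})\le2n\gamma_{ij}(S)$ whenever $\gamma_{ij}(S)<\infty$.
\end{lemma}
\begin{proof}
To \emph{prune} finite sets $\Theta_{ij}\subset\mathbb Z$, apply Lemma \ref{locate} to all of them at once, and keep in each set the largest low element and the smallest high element, if they exist. If $\theta$ is low, the retained low element lies in $[\theta,t_{ij}+\Delta]$. The high case is symmetric. Hence the distance from $t_{ij}$ to the pruned set is at most $\max(\dist(t_{ij},\Theta_{ij}),\Delta)$.

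Obtain $\Lambda^0_{ij}$ by pruning $\{c_{ij}(x):x\in S\}$, and obtain $\Lambda^{s+1}_{ij}$ by pruning
\[
\Lambda^s_{ij}\cup\bigcup_{k\ne i,j}\bigl(\Lambda^s_{ik}+\Lambda^s_{kj}\bigr).
\]
Let $\gamma\ge\Delta$, and suppose that $i$ and $j$ are joined by a simple path with at most $2^s$ edges, all of weight at most $\gamma$. Then $\dist(t_{ij},\Lambda^s_{ij})\le2^s\gamma$. This follows by induction on $s$, by splitting the path at a middle vertex $k$ and using $t_{ij}=t_{ik}+t_{kj}$. We take $s=\lceil\log n\rceil$. There are $O(\log n)$ prunings, and each has $N\lesssim n^3$.
\end{proof}

\section{Sample compression and the learning algorithm}
We need the compression bound of Littlestone and Warmuth \cite{LW, FW}, and only at constant accuracy.

\begin{lemma}\label{compress}
Let $G$ be a fixed measurable rule that assigns a subset of $\R^d$ to each sample of size at most $3n$. Let $S$ be an i.i.d.\ sample of size $m$. With probability at least $1-e^{-2n}/3$, every subsample $S'$ of size at most $3n$ for which $G(S')$ contains at least $0.95m$ elements of $S$ satisfies $P(G(S'))\ge5/6$.
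\end{lemma}
\begin{proof}
Fix the positions of $S'$ and condition on its values. At least $0.95m$ independent examples remain, and a fraction of at least $0.9$ of them must lie in $G(S')$. If $P(G(S'))<5/6$, then by Hoeffding's inequality this has probability at most $e^{-m/120}$. The claim follows from $(em/(3n))^{3n}e^{-m/120}\le e^{-2n}/3$.
\end{proof}

\begin{proposition}[Covering half of the mass]\label{half}
From $3m$ examples one can compute a set $h$ such that always $h\subseteq H$, and $P(h)\ge1/2$ with probability at least $1-e^{-2n}$. The number of queries is $O(n\log^3n+nZ)$, where $Z$ is as in Lemma \ref{basis}.
\end{proposition}
\begin{proof}
Split the examples into samples $S_1,S_2,S_3$ of size $m$.

\emph{Step 1. The algorithm.} Obtain $B$ from $S_1$ by Lemma \ref{basis}, and then the sets $\Lambda_{ij}$ from $S_2$ by Lemma \ref{anchors}. We write $\beta_{ij}=\beta_{ij}(S_2)$ and $\gamma_{ij}=\gamma_{ij}(S_2)$. Put
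\[
D(x)=\{|c_{ij}(x)-\lambda|: i\ne j,\ c_{ij}(x)\text{ is defined},\ \lambda\in\Lambda_{ij}\},\qquad D(S)=\bigcup_{x\in S}D(x).
\]
Apply Lemma \ref{locate} once more. For the pair $(i,j)$ use the thresholds
\begin{equation}\label{grid}
\lambda\pm34n\Delta,\qquad\lambda+g'+2\Delta,\qquad\lambda+\left\lfloor\frac{kg'}{64n}\right\rfloor,
\end{equation}
where $\lambda\in\Lambda_{ij}$, $g'\in D(S_3)$, and $k$ is an integer with $|k|\le2048n^2$. Their number is polynomial in $n$, so this takes $O(n\log^2n)$ queries. Let $[t^-_{ij},t^+_{ij}]\ni t_{ij}$ be the possibly unbounded interval given by the certified inequalities.

Call a pair \emph{close} if $t^+_{ij}-t^-_{ij}\le70n\Delta$, and take a spanning forest of the graph of close pairs. For each of its edges $ij$, compare $b_i$ with $\rho b_j$ in a binary search over
\[
\rho=2^{t^-_{ij}}(1+\eta)^k,\qquad0\le k\le70n\Delta/\eta .
\]
By \eqref{compare}, $O(\log n)$ queries determine $\mu_i/\mu_j$ up to a factor $(1+\eta)^2$. Multiply these estimates along the forest. Since $(1+\eta)^{2n}\le1+\xi$, we obtain numbers $s_j>0$ with the following property. For each component $C$ of the forest there is an unknown $\nu_C>0$ such that
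\begin{equation}\label{est}
|\nu_Cs_j-\mu_j|\le\xi\mu_j\qquad\text{for all }j\in C.
\end{equation}
The set $h$ consists of the points $x=\sum_ja_jb_j$ in the span of $B$ for which there is an index $i$ with $a_i\ne0$, whose component $C$ satisfies
\begin{align}
&t^-_{ij}\ge c_{ij}(x)+\Delta\qquad\text{for all }j\notin C\text{ with }a_j\ne0,\label{testa}\\
&\sum_{j\in C}a_js_j\ge\frac1{4L}\sum_{j\in C}|a_j|s_j.\label{testb}
\end{align}

\emph{Step 2. There are no false positives.} Assume \eqref{testa} and put $A=\sum_{j\in C}|a_j|\mu_j>0$. By \eqref{round}, every $j\notin C$ satisfies $|a_j|\mu_j\le2^{1-\Delta}|a_i|\mu_i\le\xi A/n$. Together with \eqref{est} this gives
\begin{equation}\label{err}
\Bigl|\mu(x)-\nu_C\sum_{j\in C}a_js_j\Bigr|\le2\xi A=\frac A{16L},\qquad\Bigl|A-\nu_C\sum_{j\in C}|a_j|s_j\Bigr|\le\xi A.
\end{equation}
If \eqref{testb} also holds, then $\mu(x)\ge\frac{(1-\xi)A}{4L}-\frac A{16L}>0$. Thus $h\subseteq H$.

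In the other direction, if $\kappa_B(x)\le2L$, then $\mu(x)\ge\frac A{2L}$. Since $\frac7{16L}\ge\frac{1+\xi}{4L}$, it follows from \eqref{err} that for such $x$ the condition \eqref{testa} implies \eqref{testb}.

\emph{Step 3. Three large sets.} The first set is $G_1=\{x:\kappa_B(x)\le2L\}$. For a fixed target it is determined by at most $n$ elements of $S_1$, and it contains at least $0.95m$ elements of $S_1$.

Now condition on $B$ and let $G_2=\{x:\omega_{ij}(x)\ge\beta_{ij}\text{ for all }i\ne j\}$. It contains $S_2$. A minimum spanning forest of a multigraph has the same bottleneck distances as the multigraph. Hence $G_2$ is determined by the fewer than $n$ examples that contribute the edges of such a forest (compare the sampling lemma of \cite{KKT}). For the same reason the set $\Gamma$ of finite values of $\gamma_{ij}$ has fewer than $n$ elements.

Finally, condition also on $S_2$, which fixes $\Gamma$ and the sets $\Lambda_{ij}$. Given $\gamma\in\Gamma$, call a number \emph{small}, \emph{medium} or \emph{large} if it lies in $[0,\gamma/4]$, $(\gamma/4,8n\gamma)$ or $[8n\gamma,\infty)$ respectively. Let $G_3$ consist of the points $x$ with the following property: for every $\gamma\in\Gamma$ and $g\in D(x)$ there is $g'\in D(S_3)$ of the same kind as $g$, with $g'\ge g$ if they are small and $g'\le g$ if they are large. This set contains $S_3$. It does not change if for each $\gamma$ we keep only examples that give the largest small value, one medium value and the smallest large value, whenever these exist. So it is determined by at most $3n$ elements of $S_3$.

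By Lemma \ref{compress}, applied three times, $P(G_1\cap G_2\cap G_3)\ge1/2$ with probability at least $1-e^{-2n}$.

\emph{Step 4. The set $h$ contains $G_1\cap G_2\cap G_3$.} First, every pair with $\beta_{ij}\le16\Delta$ is close. Indeed, some $\lambda\in\Lambda_{ij}$ satisfies $|t_{ij}-\lambda|\le32n\Delta$. So $\lambda-34n\Delta$ can only be low, and $\lambda+34n\Delta$ can only be high.

Take $x\in G_1\cap G_2\cap G_3$. Let $i$ maximize $|a_i(x)|\mu_i$ and let $C$ be its component. By Step 2 it is enough to verify \eqref{testa}. Fix $j\notin C$ with $a_j(x)\ne0$, and write $t=t_{ij}$, $c=c_{ij}(x)$, $\gamma=\gamma_{ij}$. The pair is not close, so $\gamma=\beta_{ij}>16\Delta$. Since $x\in G_2$, we have $|t-c|\ge\gamma$, and in particular $\gamma\in\Gamma$. By \eqref{round} and the choice of $i$ we have $t-c>-1$. Therefore,
\[
t-c\ge\gamma>16\Delta .
\]
It suffices to find a threshold $\theta$ in \eqref{grid} with
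\begin{equation}\label{between}
c+2\Delta\le\theta<t-\Delta .
\end{equation}
Such a threshold can only be low, which gives $t^-_{ij}\ge\theta-\Delta\ge c+\Delta$.

Choose $\lambda\in\Lambda_{ij}$ with $|t-\lambda|\le2n\gamma$. Put $g=|c-\lambda|\in D(x)$, and let $g'$ be given by the definition of $G_3$. There are three cases.
\begin{enumerate}
\item \emph{Small:} $g\le g'\le\gamma/4$. Then $\theta=\lambda+g'+2\Delta$ lies in $[c+2\Delta,\,c+\gamma/2+2\Delta]$, and \eqref{between} follows from $\gamma/2>3\Delta$.
\item \emph{Medium.} Both $c$ and $t$ are within $8n\gamma$ of $\lambda$. The numbers $\lambda+kg'/(64n)$ have spacing less than $\gamma/8$, and extend to distance $32ng'>8n\gamma$ on both sides of $\lambda$. So some threshold is within $\gamma/8+1$ of $(c+t)/2$. It satisfies \eqref{between}, because $3\gamma/8-1>2\Delta$.
\item \emph{Large:} $8n\gamma\le g'\le g$. Since $c<t\le\lambda+2n\gamma$, we have $c=\lambda-g$. Take $k=-32n$, so that $\theta=\lambda+\lfloor-g'/2\rfloor$. Then $\theta\le\lambda-4n\gamma<t-\Delta$ and $\theta\ge c+g/2-1\ge c+2\Delta$.
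\end{enumerate}
This proves \eqref{testa} and the proposition.
\end{proof}

The union of two subsets of $H$ is a subset of $H$. We may therefore repeat the construction on the part of the distribution that is not yet covered, as is done in active learning \cite{KLMZ}.

\begin{theorem}\label{main}
For all $d\ge1$ and $\eps,\delta\in(0,1/2]$ there is an $(\eps,\delta)$-learner for halfspaces in $\R^d$ that uses at most $M$ examples and $Q$ queries, where
\[
M\lesssim\frac d\eps+\frac{\log(1/\delta)}\eps,\qquad Q\lesssim d\log^3(d)\log\frac1\eps+d\log\frac1\delta .
\]
Its output is always contained in $H$. The learner runs, and its output is evaluated, in time polynomial in $d$, $1/\eps$ and $\log(1/\delta)$.
\end{theorem}
\begin{proof}
Start with $h=\emptyset$. In one \emph{stage}, draw examples until $3m$ of them fall outside $h$, apply Proposition \ref{half} to these, and add the resulting set to $h$. Put
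\[
k_0=\left\lceil\frac{\ln(8/\delta)}n\right\rceil,\quad M=\frac{14m(k_0+1)}\eps,\quad T=2\left\lceil\log\frac1\eps\right\rceil+2k_0,\quad T'=4T+\left\lceil16\ln\frac8\delta\right\rceil .
\]
The learner stops, and discards its unfinished stage, when it is about to exceed $M$ examples, $T$ stages, or $T'$ trials of Lemma \ref{basis} in total. It makes $O(Tn\log^3n+T'n)$ queries, which gives the bound on $Q$.

\emph{Step 1. Accuracy.} Let $p=1-P(h)$. This number never increases, so it suffices to show that the process without these limits reaches $p\le\eps$ before exceeding any of them. The examples used in a stage are i.i.d.\ from $P$ conditioned on the complement of $h$. Hence, given the past, a stage fails to halve $p$ with probability at most $q=e^{-2n}$. Note that $4q\le e^{-n}$ and $e^{-nk_0}\le\delta/8$.

Say that the process is at level $i\ge0$ if $2^i\eps<p\le2^{i+1}\eps$. More than $k_0+i$ stages start at level $i$ with probability at most $q^{k_0+i}$. At this level each example is uncovered with probability at least $2^i\eps$. By the Chernoff bound, the probability that $\lceil6m(k_0+i)/(2^i\eps)\rceil$ examples are drawn there, and fewer than $3m(k_0+i)$ of them are uncovered, is at most $e^{-3m(k_0+i)/4}\le q^{k_0+i}$. Thus, except with probability $2q^{k_0}/(1-q)\le\delta/2$, the number of examples drawn while $p>\eps$ is at most
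\[
\sum_{i\ge0}\frac{7m(k_0+i)}{2^i\eps}=M .
\]
If $p>\eps$ after $T$ stages, then at least $T/2$ of them failed. This has probability at most $2^Tq^{T/2}\le e^{-nT/2}\le\delta/8$. Finally, each trial completes its stage with conditional probability at least $1/2$. So $T'$ trials complete fewer than $T$ stages with probability at most $e^{-T'/16}\le\delta/8$. The sum of the three bounds is less than $\delta$.

\emph{Step 2. Running time.} Each stage consists of linear algebra and calls to Lemmas \ref{basis} and \ref{locate} on inputs of polynomial size. Membership in $h$ is decided by \eqref{testa} and \eqref{testb}. For rational examples the integers $c_{ij}(x)$ have polynomial \emph{magnitude}, by Cramer's rule. The same then holds for all thresholds, since the proof of Lemma \ref{anchors} doubles them only $\lceil\log n\rceil$ times. It also holds for $\tau$ in Lemma \ref{locate}, if we shift $\tau$ to vanish at one index in each connected component of the undecided triples: the optimal value is at most $N\max|\theta|$. So all numbers in the computation have polynomial bit length.

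\emph{Step 3. Closed halfspaces.} Let $H=\{x:\mu(x)\ge0\}$. The open halfspaces $H_k=\{x:\mu(x)+1/k>0\}$ decrease to $H$ and satisfy $P(H_k)=1$. Any fixed query has the same answer for $H$ as for $H_k$ with $k$ large enough. Since the number of queries is bounded, for fixed examples and random choices the run on $H$ coincides with the run on $H_k$ for all large $k$. Hence $h\subseteq\bigcap_kH_k=H$, and the bound on the failure probability passes to the limit by bounded convergence.
\end{proof}

\section{Lower bounds and comparisons}
The bounds of this section also apply to learners that have false positives with probability $\delta$. They do not restrict the running time, and they use only closed halfspaces.

\subsubsection*{The number of examples}
\begin{proposition}\label{lowerex}
Let $\eps\le1/16$ and $\delta\le1/2$. If an $(\eps,\delta)$-learner uses at most $M$ examples and makes finitely many queries in each run, then $M\gtrsim(d+\log(1/\delta))/\eps$.
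\end{proposition}
\begin{proof}
Let $z_1,\dots,z_d$ be independent and uniform on $[1,2]$, and let $H=\{x:\sum_ix_i/z_i\le1\}$. The distribution $P$ has mass $1-8\eps$ at the origin and mass $8\eps/d$ at each boundary point $z_ie_i$.

Suppose that $z_ie_i$ is not in the sample. Condition on the random choices of the learner, on the indices of the sampled atoms, and on all $z_j$ with $j\ne i$. The output is then determined by a finite string of answers, so it belongs to a countable family of sets. For each set $h$ in this family, the conditions $z_ie_i\in h$ and $h\subseteq H$ force $z_i=\max\{s:se_i\in h\}$. This event has probability zero.

Thus, almost surely, a successful learner has seen at least $7d/8$ of the boundary points. On average it sees at most $8\eps M$ of them, so Markov's inequality gives $M\ge7d/(128\eps)$. It sees none with probability at least $(1-8\eps)^M\ge e^{-16\eps M}$, so $M\ge\ln(1/\delta)/(16\eps)$.
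\end{proof}

\subsubsection*{The number of queries}
\begin{proposition}\label{lowerq}
Let $d\ge2$, $\eps\le1/32$ and $\delta\le1/2$. If an $(\eps,\delta)$-learner uses at most $M\ge1$ examples and at most $Q$ queries, then
\[
Q\ge\left\lfloor\frac d2\right\rfloor\log\frac1{2\eps}-2\qquad\text{and}\qquad Q\ge\frac d2\log\frac d{2e\ln(32M)}-3 .
\]
\end{proposition}
\begin{proof}
Suppose that a distribution $P_0$ and a random halfspace $H_z$ have the following two properties. First, $1-P_0(H_z)\le\min(\eps,\frac1{4M})$ for all $z$. Second, every Borel set $h$ with $P_0(h)\ge1-2\eps$ is contained in $H_z$ with probability at most $\alpha$. We claim that
\begin{equation}\label{count}
2^Q\alpha\ge1/4 .
\end{equation}
Indeed, the laws of $M$ examples from $P_0$ and from $P_0(\cdot\mid H_z)$ differ by at most $1/4$ in total variation. Run the learner on examples from $P_0$, stopping it if it tries to exceed $Q$ queries. With probability at least $1/4$ it outputs $h\subseteq H_z$ with $P_0(h)\ge1-2\eps$. These examples are independent of $z$. Given them and the random choices of the learner, at most $2^Q$ outputs are possible, which proves \eqref{count}.

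For the first bound, put $k=\lfloor d/2\rfloor$ and take an integer $K\ge\max(1/\eps,4M)$. In each of $k$ mutually orthogonal planes inscribe a regular $K$-gon in the unit circle. Let $P_0$ be uniform on all the vertices. Choose independently a uniform vertex $z_i$ of each polygon, and let
\[
H_z=\{x:\langle z_1+\dots+z_k,x\rangle\le\cos(2\pi/K)\}.
\]
The only vertices outside $H_z$ are $z_1,\dots,z_k$, and their mass is $1/K$. If $h$ misses a fraction $p_i$ of the vertices of the $i$th polygon, then $h\subseteq H_z$ with probability at most $\prod_ip_i\le(\frac1k\sum_ip_i)^k$. So we may take $\alpha=(2\eps)^k$.

For the second bound we may assume that $\eps=1/32$. Let $P_0$ be the standard Gaussian measure, let $z$ be uniform in the unit ball, and let $H_z=\{x:\langle z,x\rangle\le R\}$ with $R^2=2\ln(32M)$. Then $1-P_0(H_z)\le\frac1{32M}$. If $P_0(h)\ge15/16$, then $h\cap(-h)$ contains a compact symmetric set of Gaussian measure at least $1/2$. Its convex hull $W$ has volume at least $(2\pi)^{d/2}/2$. The inclusion $h\subseteq H_z$ implies $z\in RW^\circ$, where $W^\circ$ is the polar body. The Blaschke--Santal\'o inequality \cite{Schneider} states that $\vol(W)\vol(W^\circ)\le v_d^2$ for a symmetric convex body $W$, where $v_d\le(2\pi e/d)^{d/2}$ is the volume of the unit ball. Therefore the probability of this inclusion is at most
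\[
\frac{R^d\vol(W^\circ)}{v_d}\le\frac{R^dv_d}{\vol(W)}\le2\left(\frac{eR^2}d\right)^{d/2}.
\]
Both bounds now follow from \eqref{count}.
\end{proof}

The first inequality gives $Q\gtrsim d\log(1/\eps)$ for every $M$. If $M\le(d/\eps)^C$ for a constant $C$, then $Q=\Omega(d\log(d/\eps))$. This follows from the first inequality when $\eps\le1/d$ or $d$ is bounded, and from the second otherwise.

\subsubsection*{Comparison with point location}
Apart from \cite{HMVZ}, the closest results concern point location, where one has to determine the signs of $N$ given linear forms at an unknown vector \cite{Meiser, EHKS, HKLM}. Ezra, Har-Peled, Kaplan and Sharir \cite{EHKS} use cells of the vertical decomposition, each defined by at most $2d$ hyperplanes. This suggests another route to the optimal number of examples, but their number of queries is quadratic in $d$. Hopkins, Kane, Lovett and Mahajan \cite{HKLM} reduce the number of queries to nearly $d\log N$. Their point location guarantee concerns the given forms, whose signs in our model are known in advance. Theorem \ref{main} certifies new points, and does so with a linear number of examples and a nearly linear number of queries simultaneously. We do not know whether $O(d\log(d/\eps))$ queries suffice together with the optimal number of examples.

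\end{document}
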